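\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\def\Rset{\mathbb{R}}
\def\Qset{\mathbb{Q}}

\begin{document}

\title[Nonintegrability near fold-Hopf and double-Hopf equilibria]
{An elementary proof of nonintegrability near fold-Hopf and double-Hopf equilibria, with the exceptional cases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yagasaki gave conditions on the leading normal form coefficients for an analytic system to be nonintegrable, in the sense of Bogoyavlenskij, near a fold-Hopf or nonresonant double-Hopf equilibrium. As stated in arXiv:2205.13262, his two theorems fail for certain coefficients. We prove them for all other coefficients, and give an integrable system for each exceptional value. The proof uses only formal power series. Both theorems reduce to one statement on planar homogeneous Lotka--Volterra systems, which follows by inspecting the first and last terms of a polynomial. The applications to the R\"ossler system and to coupled van der Pol oscillators remain valid.
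\end{abstract}
\maketitle

\section{Introduction}

Let
\begin{equation}\label{sys}
\dot x=f(x),\qquad x\in\Rset^n,\qquad f(0)=0,
\end{equation}
be real-analytic near the origin. We treat two cases:
\begin{enumerate}
\item[(I)] $n=3$, and $\mathrm{D}f(0)$ has eigenvalues $0,\pm i\omega$ with $\omega>0$;
\item[(II)] $n=4$, and $\mathrm{D}f(0)$ has eigenvalues $\pm i\omega_1,\pm i\omega_2$ with $\omega_1,\omega_2>0$ and $\omega_1/\omega_2\notin\Qset$.
\end{enumerate}
Vector fields are regarded as derivations, and integrability has the following meaning \cite{B98}.

\begin{dfn}[Bogoyavlenskij]
The system \eqref{sys} is \emph{analytically integrable} near the origin if, for some $1\le m\le n$, it has there $m$ commuting analytic vector fields $f_1=f,f_2,\dots,f_m$ with $n-m$ common analytic first integrals, the fields and the differentials of the integrals each being linearly independent almost everywhere.
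\end{dfn}

Write $\partial_j=\partial/\partial x_j$ and, for $1\le j\le n-2$,
\[
E_j=x_{2j-1}\partial_{2j-1}+x_{2j}\partial_{2j},\qquad
R_j=x_{2j-1}\partial_{2j}-x_{2j}\partial_{2j-1},\qquad
y_j=x_{2j-1}^2+x_{2j}^2.
\]
In case (I) put $y_2=x_3$ and $S=\omega R_1$. In case (II) put $S=\omega_1R_1+\omega_2R_2$. By the Poincar\'e--Dulac theorem (see, e.g., \cite{HI11}), a formal change of coordinates gives
\begin{equation}\label{pd}
f=S+N+\text{(terms of higher degree)},\qquad [S,f]=0,
\end{equation}
where
\[
N=x_3(\alpha_1E_1+\alpha_2R_1)+(\alpha_3y_1+\alpha_4x_3^2)\partial_3
\]
in case (I), and
\begin{align*}
N={}&(\alpha_1y_1+\alpha_2y_2)E_1+(\alpha_3y_1+\alpha_4y_2)E_2\\
&+(\beta_1y_1+\beta_2y_2)R_1+(\beta_3y_1+\beta_4y_2)R_2
\end{align*}
in case (II). The real coefficients $\alpha_j,\beta_j$ are labelled as in \cite{Y22}. We call $S+N$ the \emph{truncation}. It is itself a system of the form \eqref{sys} with the same coefficients.

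\begin{dfn}\label{dfn:exc}
A quadruple $a\in\Rset^4$ is \emph{nondegenerate} if none of the pairs $(a_1,a_3)$, $(a_2,a_4)$, $(a_1-a_3,a_2-a_4)$ is $(0,0)$. It is \emph{exceptional} if one of the following holds:
\begin{enumerate}
\item[(E1)] $\rho(a_4-a_2)=a_4$ and $\sigma(a_1-a_3)=a_1$ for some rational $\rho,\sigma\ge0$ with $\rho+\sigma\le1$;
\item[(E2)] $(a_2,a_3)=(0,-ka_1)$ or $(a_2,a_3)=(-ka_4,0)$ for some integer $k\ge0$.
\end{enumerate}
\end{dfn}

We prove two theorems.

\begin{thm}\label{main1}
In case {\rm(I)} let $\alpha_1\neq0$, and consider the conditions
\[
\text{\rm(a)}\ \ \alpha_4/\alpha_1\in\Qset\cap(-\infty,0],\qquad
\text{\rm(b)}\ \ \alpha_3=0,\qquad
\text{\rm(c)}\ \ \alpha_4=2\alpha_1.
\]
If none of them holds, then \eqref{sys} is not analytically integrable near the origin. If one of them holds, then the truncation is analytically integrable.
\end{thm}

\begin{thm}\label{main2}
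In case {\rm(II)} let $\alpha=(\alpha_1,\dots,\alpha_4)$ be nondegenerate. If $\alpha$ is not exceptional, then \eqref{sys} is not analytically integrable near the origin. If $\alpha$ is exceptional, then the truncation is analytically integrable.
\end{thm}

These correct Theorems~1.1 and 1.2 of Yagasaki \cite{Y22}, which cannot be proved as they stand. All references to \cite{Y22} are to the arXiv text; we have not compared its statements with those of the journal version.

Theorem~1.1 of \cite{Y22} asserts nonintegrability whenever $\alpha_1\ne0$ and (a) fails. A counterexample is
\[
\dot x_1=-x_2+x_1x_3,\qquad \dot x_2=x_1+x_2x_3,\qquad \dot x_3=x_3^2,
\]
for which $f,E_1,R_1$ commute and are independent almost everywhere. Theorem~\ref{main1} shows that the assertion is true exactly when (b) and (c) are excluded as well.

Theorem~1.2 of \cite{Y22} asserts nonintegrability whenever $\alpha_1\neq\alpha_3$ and one of the following holds:
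\[
\text{(i)}\ \alpha_2\alpha_3\ne\alpha_1\alpha_4;\qquad
\text{(ii)}\ \alpha_2\alpha_4>0;\qquad
\text{(iii)}\ \alpha_2\alpha_4<0,\ \alpha_2/\alpha_4\notin\Qset.
\]
These hypotheses make $\alpha$ nondegenerate. Both (E1) and (E2) force $\alpha_4=0$ or $\alpha_2/\alpha_4\in\Qset\cap(-\infty,0]$, so Theorem~\ref{main2} contains alternatives (ii) and (iii) in full. Alternative (i) is true exactly when $\alpha$ is not exceptional. It fails, for instance, for the uncoupled oscillators $f=S+y_1E_1+y_2E_2$, with the commuting fields $f,R_1,R_2,y_1E_1$.

Thus, for each choice of coefficients allowed in \cite{Y22}, we either prove the assertion made there or give a counterexample to it.

We turn to earlier work. The argument of \cite{Y22} combines Zung's theorem on convergent normalization \cite{Z02}, a reduction result from \cite{AY20}, a theorem on integrability of lowest-order parts, and an identity obtained from variational equations, which is applied to explicit nonanalytic first integrals of two planar systems. A sequel \cite{Y23} uses the Morales--Ramis--Sim\'o theory to study meromorphic nonintegrability of the truncations, with consequences for analytic nonintegrability. None of these tools is needed here. The only result we quote for the proofs of the two theorems is the formal normal form \eqref{pd}.

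Several of our ingredients are known. Passing to the amplitudes and then to their lowest-order equations is the plan of \cite{Y22}. Lemma~\ref{lem:S} goes back to Walcher \cite{W91}. Kruff, Walcher and Zhang \cite{KWZ} combine it with reduction by invariants to determine the formal centralizers of generic normal forms in a class that includes coupled oscillators, and Section~2 follows that scheme. The first integrals behind (a) and (E1) appear in \cite{AFGG} and \cite{AGR}. The numbers $\rho,\sigma$, when nonzero, are reciprocals of Kovalevskaya exponents, which are known to constrain the polynomial integrals and symmetries of homogeneous systems; see \cite{T00}. What we add is the direct determination of the commuting fields in Proposition~\ref{prop:LV}, and the use of a blow-up to make that one proposition cover both cases.

Section~2 reduces the problem to a planar quadratic system, and Section~3 analyzes that system. The main theorems are deduced in Section~4, and Section~5 revisits the examples of \cite{Y22}.

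\section{Reduction to a Lotka--Volterra System}

In this section $f$ is the formal vector field \eqref{pd}. For a vector field $X$, let $L_X$ act on functions by $L_XF=XF$ and on vector fields by $L_Xg=[X,g]$. We shall often use the identity
\begin{equation}\label{br}
[\phi X,\psi Y]=\phi\psi[X,Y]+\phi(X\psi)Y-\psi(Y\phi)X.
\end{equation}

In the complex coordinates $x_{2j-1}\pm ix_{2j}$, together with $x_3$ in case (I), all monomials and monomial vector fields are eigenvectors of $L_S$. So $L_S$ is semisimple in each degree. Reading off the zero eigenvalues, and using $\omega_1/\omega_2\notin\Qset$ in case (II), we see that its kernel consists of the functions in $\Rset[[y_1,y_2]]$ and the vector fields
\begin{equation}\label{ker}
g=\begin{cases}
\phi_1E_1+\phi_2\partial_3+\psi_1R_1&\text{in case (I)},\\
\phi_1E_1+\phi_2E_2+\psi_1R_1+\psi_2R_2&\text{in case (II)},
\end{cases}
\end{equation}
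with $\phi_j,\psi_j\in\Rset[[y_1,y_2]]$. All these fields, $f$ among them, commute with each $R_j$.

\begin{lem}\label{lem:S}
If a formal function or vector field $T$ satisfies $L_fT=0$, then $L_ST=0$.
\end{lem}

\begin{proof}
Let $U=L_ST$. Since $[S,f]=0$, we have $L_fU=0$. If $U\ne0$, its lowest-order part therefore lies in both the kernel and the image of $L_S$. This contradicts semisimplicity.
\end{proof}

So every $g$ commuting with $f$ has the form \eqref{ker}. In case (I) with $\alpha_1\ne0$ it also satisfies $\phi_2(0)=0$. Indeed, the linear part of $[g,f]=0$ reads
\[
\phi_2(0)\,[\partial_3,N]=\phi_2(0)\,(\alpha_1E_1+\alpha_2R_1+2\alpha_4x_3\partial_3)=0.
\]

Now introduce the variables
\[
(u,v)=(y_1/x_3,\ x_3)\ \text{ in case (I)},\qquad
(u,v)=(2y_1,\ 2y_2)\ \text{ in case (II)}.
\]
They are functionally independent, homogeneous of the same degree in $x$, and annihilated by the $R_j$. In case (I) we have $(y_1,y_2)=(uv,v)$, so in both cases a series in $y_1,y_2$ is a series in $u,v$. A field $g$ commuting with $f$ acts on $u,v$ as the formal planar field
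\begin{equation}\label{bar}
\bar g=\begin{cases}
2\phi_1\,u\partial_u+(\phi_2/v)(v\partial_v-u\partial_u)&\text{in case (I)},\\
2\phi_1\,u\partial_u+2\phi_2\,v\partial_v&\text{in case (II)}.
\end{cases}
\end{equation}
Here $\phi_2/v$ is a power series in $u,v$ because $\phi_2(0)=0$. The chain rule, applied degree by degree, gives $[\bar f,\bar g]=0$, and $fF=\bar fF$ for $F\in\Rset[[y_1,y_2]]$. The lowest-order part of $\bar f$ is the Lotka--Volterra field
\begin{equation}\label{LV}
p=(a_1u+a_2v)\,u\partial_u+(a_3u+a_4v)\,v\partial_v,
\end{equation}
where
\begin{equation}\label{a}
a=(-\alpha_3,\ 2\alpha_1-\alpha_4,\ \alpha_3,\ \alpha_4)\ \text{ in case (I)},\qquad
a=\alpha\ \text{ in case (II)}.
\end{equation}

Call the fields $c_1u\partial_u+c_2v\partial_v$ with constant $c_1,c_2$ \emph{diagonal}. By \eqref{bar}, each homogeneous part of $\bar g$ has the form
\begin{equation}\label{q}
q=\sum_{i+j=d}u^iv^jC_{ij},\qquad i,j\ge0,\quad C_{ij}\text{ diagonal}.
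\end{equation}
Say that $p$ is \emph{rigid} if it has no nonconstant homogeneous polynomial first integral, and every field \eqref{q} commuting with $p$ is a constant multiple of $p$.

\begin{prop}\label{prop:red}
Suppose that $p$ is rigid and, in case {\rm(I)}, that $\alpha_1\neq0$. Then the formal first integrals of $f$ are constant, and the formal vector fields commuting with $f$ are the real linear combinations of $f,R_1,\dots,R_{n-2}$. In particular, \eqref{sys} is not analytically integrable near the origin.
\end{prop}

\begin{proof}
Let $fF=0$ and $F(0)=0$. By Lemma~\ref{lem:S}, $F\in\Rset[[y_1,y_2]]$, so $\bar fF=0$. If $F\ne0$, its lowest-order part in $u,v$ is a nonconstant first integral of $p$. Hence $F=0$.

Let $[f,g]=0$. If $\bar g\neq0$, its lowest-order part commutes with $p$, and so equals $cp$ for a constant $c\neq0$. Then $\bar g-c\bar f$ has no quadratic terms, so the same observation applied to $g-cf$ shows that $\bar g-c\bar f=0$. If $\bar g=0$, take $c=0$. In either case \eqref{ker} and \eqref{bar} give $g-cf=\sum\psi_jR_j$. Now $0=[f,g]=\sum(f\psi_j)R_j$, so the $\psi_j$ are first integrals, hence constants.

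Finally, integrability requires either a nonconstant analytic first integral (if $m<n$), or $n$ analytic fields that commute with $f$ and are linearly independent over $\Rset$ (if $m=n$). Taking Taylor series and changing formal coordinates preserves these properties. We have just excluded both possibilities.
\end{proof}

\section{Rigidity of the Planar System}

\begin{prop}\label{prop:LV}
If $a$ is nondegenerate and not exceptional, then the field \eqref{LV} is rigid.
\end{prop}

\begin{proof}
Write $p=uA+vB$ with the nonzero diagonal fields
\[
A=a_1u\partial_u+a_3v\partial_v,\qquad B=a_2u\partial_u+a_4v\partial_v.
\]
Let $T\ne0$ be a homogeneous polynomial of degree $d$, or a field \eqref{q}, with $L_pT=0$. Let $k$ be the least exponent $i$, and $l$ the least exponent $j$, among its terms $u^iv^j$ or $u^iv^jC_{ij}$. Then $k+l\le d$, with equality only if $T$ has a single term. The operator $L_{vB}$ preserves $i$, whereas $L_{uA}$ raises it by one. Hence
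\begin{equation}\label{ends}
L_{vB}\text{ kills the term with }i=k,\quad\text{and likewise}\quad
L_{uA}\text{ kills the term with }j=l.
\end{equation}

\smallskip
\emph{First integrals.} For a polynomial, \eqref{ends} says that $k(a_4-a_2)=da_4$ and $l(a_1-a_3)=da_1$. If $d\geq1$, this is (E1) with $\rho=k/d$ and $\sigma=l/d$. So $T$ is constant.

\smallskip
\emph{Commuting fields with one term.} Let $C=c_1u\partial_u+c_2v\partial_v\ne0$. By \eqref{br}, the field $u^iv^jC$ commutes with $vB$, respectively $uA$, if and only if
\begin{equation}\label{mono}
(ia_2+ja_4)\,C=c_2B,\qquad\text{respectively}\qquad(ia_1+ja_3)\,C=c_1A.
\end{equation}
If it commutes with $p$, then both equations hold by \eqref{ends}. We show that this is impossible.

If $c_1c_2\neq0$, then $A$ and $B$ are nonzero multiples of $C$, and \eqref{mono} becomes $c_2=ic_1+jc_2=c_1$. Thus $a_1=a_3$ and $a_2=a_4$, contrary to nondegeneracy. If $c_1=0$, the first equation gives $a_2=0$, hence $a_4\neq0$ and $j=1$. The second then gives $a_3=-ia_1$, which is (E2). The case $c_2=0$ is symmetric.

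\smallskip
\emph{Commuting fields with several terms.} Here $k+l\le d-1$. Apply the first equation of \eqref{mono} to the term $u^kv^{d-k}C$. The number $ka_2+(d-k)a_4$ equals $0$ if $c_2=0$, and equals $a_4$ if $c_2\neq0$. Arguing in the same way at the other end, we obtain
\[
k(a_4-a_2)=e\,a_4,\qquad l(a_1-a_3)=e'a_1,\qquad e,e'\in\{d-1,d\}.
\]
If $d\ge2$, this is (E1) with $\rho=k/e$ and $\sigma=l/e'$, because $\rho+\sigma\le(k+l)/(d-1)\le1$.

So $d=1$ and $T=uC'+vC$, where $a_4C=c_2B$ by \eqref{ends} and \eqref{mono}. It follows that $C=cB$ for a constant $c$. This is clear if $a_4\ne0$; if $a_4=0$, then $c_2=0$ and both $B$ and $C$ are multiples of $u\partial_u$. Now $T-cp=u(C'-cA)$ commutes with $p$ and has at most one term. Therefore $T=cp$.
\end{proof}

\section{Proofs of the Main Theorems}

In each proof the first paragraph establishes nonintegrability. The rest only shows that the excluded coefficients must be excluded.

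\subsection{Proof of Theorem~\ref{main1}}

Suppose that (a), (b) and (c) all fail. In \eqref{a} we then have $a_3=-a_1\neq0$ and $a_2\ne0$, so $a$ is nondegenerate and (E2) fails. Condition (E1) would give $\sigma=\frac12$ and $2\rho\alpha_1+(1-2\rho)\alpha_4=0$ for a rational $\rho\in[0,\frac12]$. Since $\alpha_1\ne0$, this would imply (a). Propositions~\ref{prop:LV} and \ref{prop:red} now give nonintegrability.

For the second assertion, write the truncation as
\[
f=S+x_3Y+\alpha_3y_1\partial_3,\qquad Y=\alpha_1E_1+\alpha_2R_1+\alpha_4x_3\partial_3.
\]
If (a) holds, choose integers $k\ge0$ and $m\ge1$ with $k\alpha_1+m\alpha_4=0$. The nonzero polynomial $w=\alpha_3y_1+(\alpha_4-\alpha_1)x_3^2$ satisfies $fw=2\alpha_4x_3w$, and $fy_1=2\alpha_1x_3y_1$. So $y_1^kw^m$ is a nonconstant first integral of the independent commuting fields $f,R_1$.

If (b) holds and (a) does not, then $\alpha_4\neq0$, and $f,R_1,E_1$ are independent commuting fields.

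If (c) holds and (b) does not, then \eqref{br} gives
\[
[f,y_1Y]=(2\alpha_1-\alpha_4)\,y_1\,(x_3Y-\alpha_3y_1\partial_3)=0.
\]
So $f,R_1,y_1Y$ commute, and they are independent because $\alpha_1\alpha_3\neq0$.\qed

\subsection{Proof of Theorem~\ref{main2}}

Here $a=\alpha$, so the first assertion is immediate from Propositions~\ref{prop:LV} and \ref{prop:red}.

For the second, write the truncation as $f=S+y_1X+y_2Y$, where
\[
X=\alpha_1E_1+\alpha_3E_2+\beta_1R_1+\beta_3R_2,\qquad
Y=\alpha_2E_1+\alpha_4E_2+\beta_2R_1+\beta_4R_2.
\]
If (E1) holds, write $\rho=k/d$ and $\sigma=l/d$ with integers $k,l\ge0$ and $d\ge1$. The nonzero polynomial $w=(\alpha_1-\alpha_3)y_1+(\alpha_2-\alpha_4)y_2$ satisfies $fw=2(\alpha_1y_1+\alpha_4y_2)w$. Hence $F=y_1^ky_2^lw^{d-k-l}$ satisfies
\[
fF=2\bigl(((d-l)\alpha_1+l\alpha_3)y_1+(k\alpha_2+(d-k)\alpha_4)y_2\bigr)F=0.
\]
It is a nonconstant first integral of the independent commuting fields $f,R_1,R_2$.

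If (E2) holds, we may assume by symmetry that $\alpha_2=0$ and $\alpha_3=-k\alpha_1$. Then $Yy_1=0$ and $X(y_1^ky_2)=0$, so by \eqref{br} the field $g=y_1^ky_2Y$ commutes with both $y_1X$ and $y_2Y$. Thus $f,g,R_1,R_2$ commute. They are independent because nondegeneracy forces $\alpha_1\alpha_4\neq0$.\qed

\section{Examples}

We check that the corrections leave the two applications in \cite{Y22} intact. The normal form coefficients are quoted from Section~5 of that paper.

\subsection{R\"ossler system}

For $0<a^2<2$, the system
\[
\dot x_1=-x_2-x_3,\qquad \dot x_2=x_1+ax_2,\qquad \dot x_3=x_1+x_3(x_1-a)
\]
belongs to case (I), with $\omega^2=2-a^2$ and
\[
\alpha_1=-\frac{a^3}{2\omega^2},\qquad \alpha_3=\frac{2a}{\omega^2},\qquad \alpha_4=\frac{a}{\omega^2}.
\]
Since $\alpha_3\ne0$ and $\alpha_4/\alpha_1=-2/a^2<0$, conditions (b) and (c) never hold. By Theorem~\ref{main1}, the system is not analytically integrable near the origin if $a^2\notin\Qset$.

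\subsection{Coupled van der Pol oscillators}

Consider
\[
\ddot u_1+a_1u_1^2\dot u_1+u_1=b_1u_2,\qquad
\ddot u_2+a_2u_2^2\dot u_2+cu_2=b_2u_1,
\]
with $a_j,b_j>0$ and $c>\max(1,b_1b_2)$. Assume that the linear frequencies $\omega_1<1<\omega_2$ have an irrational ratio. Put $P=\omega_2^2-1$, $Q=1-\omega_1^2$ and $s_j=a_jb_j$, so that $P-Q=c-1$ and $PQ=b_1b_2$. All four $\alpha_j$ are negative, so $\alpha$ is not exceptional. Moreover,
\[
\frac{\alpha_1}{\alpha_3}=\frac{s_1P^2+s_2Q^2}{2PQ(s_1+s_2)},\qquad
\frac{\alpha_4}{\alpha_2}=\frac{s_1Q^2+s_2P^2}{2PQ(s_1+s_2)}.
\]
The quadruple $\alpha$ is degenerate only if both ratios equal $1$, which requires $s_1=s_2$ and $(P-Q)^2=2PQ$. By Theorem~\ref{main2}, the system is not analytically integrable near the origin, except possibly when both $a_1b_1=a_2b_2$ and $(c-1)^2=2b_1b_2$.

\begin{thebibliography}{99}

\bibitem{AY20}
P.~B. Acosta-Hum\'anez and K. Yagasaki,
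Nonintegrability of the unfoldings of codimension-two bifurcations,
\emph{Nonlinearity} \textbf{33} (2020), 1366--1387.

\bibitem{AFGG}
A. Algaba, N. Fuentes, E. Gamero and C. Garc\'{\i}a,
On the integrability problem for the Hopf-zero singularity and its relation with the inverse Jacobi multiplier,
arXiv:1909.04398.

\bibitem{AGR}
A. Algaba, C. Garc\'{\i}a and M. Reyes,
The analytic integrability problem for perturbations of homogeneous quadratic Lotka--Volterra systems,
arXiv:1805.02873.

\bibitem{B98}
O.~I. Bogoyavlenskij,
Extended integrability and bi-Hamiltonian systems,
\emph{Comm. Math. Phys.} \textbf{196} (1998), 19--51.

\bibitem{HI11}
M. Haragus and G. Iooss,
\emph{Local Bifurcations, Center Manifolds, and Normal Forms in Infinite-Dimensional Dynamical Systems},
Springer, London, 2011.

\bibitem{KWZ}
N. Kruff, S. Walcher and X. Zhang,
Centralizers and normalizers of local analytic and formal vector fields,
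arXiv:2004.11599.

\bibitem{T00}
A. Tsygvintsev,
On the existence of polynomial first integrals of quadratic homogeneous systems of ordinary differential equations,
arXiv:math/0010197.

\bibitem{W91}
S. Walcher,
On differential equations in normal form,
\emph{Math. Ann.} \textbf{291} (1991), 293--314.

\bibitem{Y22}
K. Yagasaki,
Nonintegrability of dynamical systems near degenerate equilibria,
arXiv:2205.13262; journal version in \emph{Comm. Math. Phys.} (2023), doi:10.1007/s00220-022-04545-0.

\bibitem{Y23}
K. Yagasaki,
Nonintegrability of truncated Poincar\'e--Dulac normal forms of resonance degree two,
arXiv:2303.12493.

\bibitem{Z02}
N.~T. Zung,
Convergence versus integrability in Poincar\'e--Dulac normal form,
\emph{Math. Res. Lett.} \textbf{9} (2002), 217--228.

\end{thebibliography}

\end{document}
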